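\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TC}{Theorem~\ref{theo:confdim}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CAT}{\mathrm{CAT}(-1)}
\newcommand{\inj}{\mathrm{inj}^\perp(\Sigma)}
\newcommand{\Cdim}{\mathrm{Confdim}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\entCAT}{\mathsf{h}_{\mathrm{CAT}}}
\newcommand{\pin}{\mathsf{a}}
\newcommand{\pinsym}{\mathsf{a}_{\mathrm{sym}}}
\newcommand{\eps}{\varepsilon}

\title[Optimal entropy and pinching]{Optimal entropy, pinching and conformal dimension of Gromov-Thurston manifolds}
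\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study all the negatively curved metrics on the degree $k$ Gromov-Thurston manifold over a fixed pair of dimension $n\ge4$. The least entropy of a metric of curvature at most $-1$ is asymptotic to $\log k/(2\log\log k)$, whatever the pair and the dimension, and actions on arbitrary $\CAT$ spaces give the same asymptotic. The optimal curvature pinching, which Gromov and Thurston proved to be unbounded, has order $(\log k/\log\log k)^2$. In contrast, the conformal dimension of the boundary is bounded independently of $k$, and it is uniformly close to $n-1$ when the branching set has a wide tubular neighbourhood.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov and Thurston \cite{GromovThurston87} used branched coverings to show that, in each dimension $n\ge4$, no single pinching condition can be achieved on all closed negatively curved manifolds. Their examples depend on a \emph{Gromov-Thurston pair} $(Y,\Sigma)$. Here $Y$ is a closed, connected, oriented hyperbolic $n$-manifold, and $\Sigma\neq\emptyset$ is a totally geodesic submanifold of codimension two that bounds a compact, embedded, oriented, totally geodesic hypersurface $N$. Cutting $Y$ open along $N$ and gluing $k$ copies of the result in cyclic order gives a closed manifold $X_k=\mathrm{GT}^k(Y,\Sigma)$. It is a covering of $Y$ branched along $\Sigma$, with deck group $\Z/k\Z$.

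The hyperbolic metric of $Y$ lifts to a singular, locally $\CAT$ metric on $X_k$. Cavallucci and Incerti-Medici \cite{CIM26} proved that its entropy is asymptotic to $\log k/\inj$, where $\inj$ is the length of the shortest geodesic arc of $Y$ that leaves $\Sigma$ and returns to it. This concerns one particular metric. In this paper we ask how much entropy, and how much variation of the curvature, is forced by the topology of $X_k$.

For a closed manifold $X$ admitting negative curvature we consider the following invariants.
\begin{itemize}
\item[(i)] The \emph{optimal entropy} $\ent(X)$ is the infimum of the topological entropy of the geodesic flow over all Riemannian metrics with $\sec\le-1$.
\item[(ii)] The number $\entCAT(X)\le\ent(X)$ is the infimum of the critical exponents of all isometric actions of $\pi_1(X)$ on $\CAT$ spaces. The spaces need not be locally compact and the actions need not be cocompact.
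\item[(iii)] The \emph{optimal pinching} $\pin(X)$ is the infimum of the numbers $a\ge1$ such that $X$ has a Riemannian metric with $-a^2\le\sec\le-1$.
\item[(iv)] $\Cdim(X)$ is the Ahlfors regular conformal dimension of the boundary of $\pi_1(X)$.
\end{itemize}
They are related by the classical inequalities (see \cite{Pansu89,Bourdon95})
\begin{equation}\label{eq:chain}
n-1\le\Cdim(X)\le\ent(X)\le(n-1)\,\pin(X),
\end{equation}
all of which are equalities for hyperbolic manifolds. Throughout the paper we write
$$R_k:=\log\log k-\log\log\log k.$$
Our first result computes the optimal entropy.

\begin{theorem}\label{theo:entropy}
Let $(Y,\Sigma)$ be a Gromov-Thurston pair of dimension $n\ge4$. There is $C=C(Y,N)$ such that, for all large $k$,
$$\frac{\log k}{2R_k+C}\le\entCAT(X_k)\le\ent(X_k)\le\frac{\log k}{2R_k-C}.$$
In particular both $\entCAT(X_k)$ and $\ent(X_k)$ are asymptotic to $\dfrac{\log k}{2\log\log k}$.
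\end{theorem}

So the singular metric misses the optimum by an unbounded factor, and the optimal rate does not depend on the pair or even on the dimension. The lower bound applies in particular to discrete embeddings of $\pi_1(X_k)$ in $\mathrm{Isom}(\HH^m)$, which therefore require $m\ge(\frac12-o(1))\log k/\log\log k$.

The second result determines the rate of growth in the theorem of Gromov and Thurston. We denote by $\pinsym(X_k)$ the optimal pinching among metrics invariant under the deck group.

\begin{theorem}\label{theo:pinching}
Let $(Y,\Sigma)$ be a Gromov-Thurston pair of dimension $n\ge4$. There is $C=C(Y,N)$ such that, for all large $k$,
$$\frac1{n-1}\cdot\frac{\log k}{R_k+C}\le\pin(X_k)\le\pinsym(X_k)
\quad\text{and}\quad
\frac{\log k}{R_k+C}\le\pinsym(X_k)\le\frac{\log k}{R_k-C}.$$
In particular the best possible ratio between the extreme curvatures of a negatively curved metric on $X_k$ has order $(\log k/\log\log k)^2$.
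\end{theorem}

For metrics without symmetry we determine the leading constant of $\pin(X_k)$ only up to the factor $n-1$. We do not know whether $\pin(X_k)/\pinsym(X_k)$ tends to $1$. The assumption $n\ge4$ is necessary in both theorems, because $X_k$ is hyperbolic when $n=3$, see \cite{Hamenstadt26}.

In view of \eqref{eq:chain} one may expect the conformal dimension to diverge as well, which would separate the groups $\pi_1(X_k)$ into infinitely many quasi-isometry classes. Our third result says that it does not.

\begin{theorem}\label{theo:confdim}
For $n\ge4$ and $\delta>0$ there is $Q(n,\delta)<\infty$ such that every Gromov-Thurston pair of dimension $n$ with $\inj\ge\delta$ satisfies
$$\Cdim(X_k)\le Q(n,\delta)\quad\text{for every }k\ge2.$$
Moreover $Q(n,\delta)=n-1+O(\log\delta/\delta)$ as $\delta\to\infty$.
\end{theorem}

In every dimension there are pairs with $\inj$ arbitrarily large \cite{GromovThurston87}. Choosing first the pair and then $k$, we see that the middle inequality of \eqref{eq:chain} has no converse, even close to the hyperbolic value.

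\begin{corollary}
For every $n\ge4$, $\eps>0$ and $T>0$ there is a closed, negatively curved Riemannian $n$-manifold $X$ with $\Cdim(X)<n-1+\eps$, such that $\pin(X)>T$ and every isometric action of $\pi_1(X)$ on a $\CAT$ space has critical exponent larger than $T$.
\end{corollary}

The rate in Theorem \ref{theo:entropy} comes from two competing effects. If the lifts of $\Sigma$ are at distance $2R$ from one another, the choice among the $k$ sheets produces entropy about $\log k/(2R)$. To make $R$ large one has to place $\Sigma$ at the bottom of a deep tube. Curvature at most $-1$ then shrinks $\Sigma$ by the factor $e^{-R}$, so that $\pi_1(\Sigma)$ alone has entropy of order $e^R$. The two effects balance at $R=R_k+O(1)$. The main work is to make this picture valid for an arbitrary action, where there is no symmetry, no lower curvature bound, and $\pi_1(\Sigma)$ need not be quasiconvex. This is done in Proposition \ref{prop:collar}.

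\subsection{Comparison with the literature}
Stocker \cite{Stocker19} obtained a logarithmic lower bound for the entropy of the singular metric, and \cite{CIM26} found its exact asymptotic. The divergence of the pinching is due to \cite{GromovThurston87}. We are not aware of an earlier determination of the order of growth of $\pin(X_k)$ or $\ent(X_k)$. The classification of the manifolds $X_k$ up to homotopy equivalence is studied by Sisto and Viaggi \cite{SistoViaggi26}. Ma \cite{Ma26} recently constructed aspherical $4$-manifolds with hyperbolic fundamental groups of unbounded conformal dimension. By Theorem \ref{theo:confdim}, increasing the branching degree over a fixed pair cannot produce such examples.

Several of our tools have a history. Lemma \ref{lemma:displacement} is a quantitative form of the compactness argument of Bestvina \cite{Bestvina88} and Paulin \cite{Paulin88}. Playing the bounded area of a straightened $2$-complex against a deep tube is an idea from $3$-manifold topology, see \cite{Thurston86,Cooper99}. Our metrics are warped products as in \cite{GromovThurston87}, but they also shrink $\Sigma$, like the complete metrics on $Y\setminus\Sigma$ in \cite{Fujiwara88,Belegradek12}. The proof of Theorem \ref{theo:confdim} uses a criterion of Bourdon and Kleiner \cite{BourdonKleiner15}. The functions to which we apply it are inspired by Gerasimov's work on Floyd maps \cite{Gerasimov12} and by the chain arguments of Frink \cite{Frink37} and Bonk--Foertsch \cite{BonkFoertsch06}.

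\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and states the results that we quote. Section \ref{sec:lattices} proves a collar estimate for actions of a hyperbolic lattice on $\CAT$ spaces, and Section \ref{sec:lower} deduces the lower bounds from it. In Section \ref{sec:upper} we construct the metrics and finish the proofs of Theorems \ref{theo:entropy} and \ref{theo:pinching}. Section \ref{sec:confdim}, which relies only on Section \ref{sec:prelim}, contains the proof of Theorem \ref{theo:confdim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$\CAT$}{CAT(-1)} spaces}
Our reference is \cite{BridsonHaefliger}. The \emph{critical exponent} of an isometric action of a group $\Gamma$ on a metric space $(Z,d)$ is
$$h(Z;\Gamma):=\limsup_{t\to\infty}\frac1t\log\#\{g\in\Gamma: d(o,go)\le t\}\in[0,\infty].$$
For the universal cover of a closed negatively curved manifold it is the topological entropy of the geodesic flow \cite{Manning79}.

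We use Reshetnyak's majorization theorem \cite{Reshetnyak68} for triangles: every geodesic triangle in a $\CAT$ space is spanned by a $1$-Lipschitz map from the solid comparison triangle in $\HH^2$, which sends each side isometrically to the corresponding side. We also need the exponential convergence of geodesics.

\begin{lemma}\label{lemma:convergence}
In a $\CAT$ space let $d(p,p'),d(q,q')\le L$, and let $x\in[p,q]$ be at distance at least $s\ge L$ from $p$ and $q$. Then $d(x,[p',q'])\le4e^{L-s}$.
\end{lemma}
\begin{proof}
Along a geodesic of $\HH^2$, the hyperbolic sine $f$ of the distance to a convex set satisfies $f''\ge f$. Comparison for the triangle $pqq'$ therefore gives $d(x,[p,q'])\le e^{-s}\sinh L\le e^{L-s}\le1$. The point $x'\in[p,q']$ nearest to $x$ has $d(x',p)\ge s-1$, so in the same way $d(x',[p',q'])\le e^{L-s+1}$.
\end{proof}

\subsection{Hyperbolic lattices}
Let $H$ be the fundamental group of a closed hyperbolic manifold of dimension at least $3$. Its virtually solvable subgroups are cyclic. The next result is a special case of the uniform growth theorem of Besson, Courtois and Gallot.

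\begin{proposition}[\cite{BCG11}]\label{prop:growth}
There is $\omega>0$ such that, for all non-commuting $c,c'\in H$ and all $j$, the words of length at most $j$ in $c^{\pm1},c'^{\pm1}$ represent at least $e^{\omega j}$ elements.
\end{proposition}

By the Mayer--Vietoris sequence in top degree, $H$ does not split over a cyclic group. The Rips theory gives the following consequence.

\begin{proposition}[{\cite[Theorem 9.5]{BestvinaFeighn95}}]\label{prop:rips}
Every isometric action of $H$ on an $\R$-tree whose arc stabilizers are cyclic or trivial has a global fixed point.
\end{proposition}

\subsection{Conformal dimension}
Let $\Gamma$ be a one-ended hyperbolic group with a fixed Cayley graph. Consider the functions $f\colon\Gamma\to\R$ that extend continuously to $\Gamma\cup\partial\Gamma$ and satisfy $\sum|f(g)-f(g')|^p<\infty$, where the sum is over the edges. Let $A_p(\partial\Gamma)$ be the space of their boundary values.

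\begin{proposition}[{\cite[Theorem 3.8]{BourdonKleiner15}}]\label{prop:BK}
The Ahlfors regular conformal dimension of $\partial\Gamma$ is the infimum of the numbers $p\ge1$ for which $A_p(\partial\Gamma)$ separates the points of $\partial\Gamma$.
\end{proposition}

\subsection{Gromov-Thurston manifolds}
Let $0<\delta\le\inj$. The hypersurface $N$ gives a parallel trivialization of the normal bundle of $\Sigma$. So, on the open $\delta/2$-neighbourhood of $\Sigma$ in $X_k$, the singular metric is
\begin{equation}\label{eq:tube}
dr^2+\cosh^2r\;g_\Sigma+\sinh^2r\;d\theta^2,\qquad\theta\in\R/2\pi k\Z.
\end{equation}
The smooth structure of $X_k$ is the one for which $(r,\theta/k)$ are polar coordinates, and the deck group is generated by $\theta\mapsto\theta+2\pi$. The singular metric is locally $\CAT$. In the universal cover, the components of the preimage of $\Sigma$ are convex copies of $\HH^{n-2}$ at mutual distance at least $\delta$. We call them the \emph{lifts} of $\Sigma$. We write $\Gamma_k=\pi_1(X_k)$ and denote by $\hat\Gamma_k$ the group of all lifts of deck transformations, which contains $\Gamma_k$ with index $k$.

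\section{Actions of hyperbolic lattices on \texorpdfstring{$\CAT$}{CAT(-1)} spaces}\label{sec:lattices}

In this section $M=H\backslash\tilde M$ is a closed hyperbolic manifold of dimension at least $3$, and $\Sigma_0\subseteq M$ is a closed, connected, embedded, two-sided, totally geodesic hypersurface. We fix a hyperplane $\tilde\Sigma_0$ above it. Its stabilizer $S\cong\pi_1(\Sigma_0)$ is not abelian.

Triangulate $M$ so that $\Sigma_0$ is a subcomplex, and let $P$ be the $2$-skeleton of $\tilde M$. Choose an equivariant map $v\mapsto g_v$ from the vertices of $P$ to $H$, with $g_v\in S$ for $v\in\tilde\Sigma_0$. The elements $g_v^{-1}g_w$, for $v,w$ adjacent, form a finite generating set $F$ of $H$. Those coming from edges of $\tilde\Sigma_0$ form a generating set $F_S\subseteq F$ of $S$. The letter $C$ denotes constants that depend only on these data and may change from line to line.

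Given an action of $H$ on a $\CAT$ space $Z$, we set
$$T_L(b_1,b_2):=\{z\in Z: d(z,b_1z)\le L,\ d(z,b_2z)\le L\}.$$
This set is convex. The coefficient $2$ in the next lemma is the one that appears in Theorem \ref{theo:entropy}.

\begin{lemma}\label{lemma:neck}
Suppose that $h(Z;H)\le h$, with $h\ge3$. If $b_1,b_2\in H$ do not commute and $L\ge1$, then $T_L(b_1,b_2)$ has diameter at most $2\log h+CL$.
\end{lemma}
\begin{proof}
Let $\gamma\colon[-R,R]\to T_L(b_1,b_2)$ be a geodesic. We may assume that $R\ge25L$, so that $\eps:=4e^{21L-R}<1$. Let $b\in\{b_1,b_2\}$. By Lemma \ref{lemma:convergence}, for $|t|\le20L$ there is $\phi(t)$ with $d(b\gamma(t),\gamma(\phi(t)))\le\eps$. Necessarily $|\phi(t)-t|\le2L$. Put $t_0=-20L$ and $\tau_b=\phi(t_0)-t_0$. For $|t|\le15L$ we have $\phi(t)>\phi(t_0)$, so $\phi(t)-\phi(t_0)$ differs from $t-t_0$ by at most $2\eps$. It follows that
$$d\big(b^{\pm1}\gamma(t),\gamma(t\pm\tau_b)\big)\le3\eps\qquad\text{for }|t|\le13L.$$
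Hence every word of length at most $6$ in which $b_1$ and $b_2$ both have exponent sum zero moves $\gamma(0)$ by at most $18\eps$.

Let $c=[b_1,b_2]\neq1$. The stabilizer of the axis of $c$ in $\tilde M$ is cyclic, so it does not contain both $b_1$ and $b_2$. Thus $c'=b_icb_i^{-1}$ does not commute with $c$ for some $i$. Both $c$ and $c'$ move $\gamma(0)$ by at most $18\eps$, and Proposition \ref{prop:growth} gives $h\ge\omega/(18\eps)$. This means $R\le\log h+21L+\log(72/\omega)$.
\end{proof}

\begin{lemma}\label{lemma:displacement}
Suppose that $h(Z;H)\le h$, with $h\ge3$. Then some point of $Z$ is moved at most $C\log h$ by every element of $F$.
\end{lemma}
\begin{proof}
Otherwise there are actions on spaces $Z_j$, with critical exponents at most $h_j\ge3$, such that $\lambda_j:=\inf_z\max_{g\in F}d(z,gz)$ satisfies $\lambda_j/\log h_j\to\infty$. Choose $o_j\in Z_j$ that realizes the infimum up to $1$. An ultralimit of the spaces $(Z_j,d/\lambda_j,o_j)$ is an $\R$-tree on which $H$ acts without a global fixed point.

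Suppose that two non-commuting elements $b_1,b_2$ fix the points $(y_j)$ and $(y_j')$ of this tree. Then $y_j,y_j'\in T_{L_j}(b_1,b_2)$ for some $L_j\ge1$ with $L_j/\lambda_j\to0$ along the ultrafilter. By Lemma \ref{lemma:neck} the two points coincide. So arc stabilizers are abelian, hence cyclic or trivial, which contradicts Proposition \ref{prop:rips}.
\end{proof}

We now introduce a substitute for the convex core of $S$, whose size we would not be able to control. For $o\in Z$ and $L,\lambda\ge1$, let $K_L(o,\lambda)$ be the union of
\begin{itemize}
\item[-] the segments $[o,\sigma o]$ with $\sigma\in F_S$, and
\item[-] the sets $T_L(b_1,b_2)$, where $b_1,b_2\in S$ do not commute and have word length at most $L\lambda$ with respect to $F_S$.
\end{itemize}
This set is defined by the action of $S$ alone. The next proposition says that $S\cdot K_L(o,\lambda)$ cannot have an embedded collar of definite width in the quotient by $H$.

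\begin{proposition}\label{prop:collar}
There is $L\ge1$ with the following property. Let $H$ act on a $\CAT$ space $Z$, and let $o\in Z$ be moved at most $\lambda\ge1$ by every element of $F$. Then $K=K_L(o,\lambda)$ satisfies $d(K,gK)\le5$ for some $g\in H\setminus S$.
\end{proposition}
\begin{proof}
The constants $C$ in this proof do not depend on $L$. Assume that the conclusion fails. Then $E:=S\cdot K$ satisfies $d(E,gE)\ge5$ for every $g\in H\setminus S$.

\textbf{Step 1: straightening.} Give each edge $vw$ of $P$ the length $d(g_vo,g_wo)+2\le3\lambda$. These lengths satisfy strict triangle inequalities, so each triangle of $P$ becomes a hyperbolic triangle. There is a continuous equivariant map $\psi\colon P\to Z$ that is $1$-Lipschitz on each triangle and sends each edge $vw$ onto $[g_vo,g_wo]$. To define it on a triangle, attach to $Z$ a unit segment at each of the three points $g_vo$, apply Reshetnyak's theorem to the triangle formed by the free endpoints, and collapse the three segments. We do this for one triangle in each orbit; the maps agree along the edges.

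Each triangle has area at most $\pi$ and perimeter at most $9\lambda$, so its $1/\lambda$-neighbourhood in $\HH^2$ has area at most $C$. It is therefore covered by at most $C\lambda^2$ closed balls of radius $1/\lambda$ centred in it. We choose these balls equivariantly and call their intersections with the triangle \emph{cells}. The cells form a locally finite closed cover of $P$, with at most $C\lambda^2$ orbits under $H$. The image of a cell under $\psi$ has diameter at most $2/\lambda$.

\textbf{Step 2: a short level set.} The function $\rho:=d(\psi(\cdot),E)$ is $S$-invariant and vanishes on the $1$-skeleton $A$ of $\tilde\Sigma_0$. If two cells $c$ and $gc$ meet $\{\rho\le1\}$, then $d(E,gE)\le4$, so $g\in S$. Hence the cells that meet $\{\rho\le1\}$ form at most $C\lambda^2$ orbits under $S$. In particular $\{\rho\le1\}$ lies within bounded distance of $\tilde\Sigma_0$ in $\tilde M$. Since $\rho$ varies by at most $2/\lambda$ on each cell, averaging gives $t\in(0,1)$ such that the cells meeting $\{\rho=t\}$ form $m\le C\lambda$ orbits under $S$.

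\textbf{Step 3: the level set contains a non-empty, connected, $S$-invariant set.} Let $B$ be the $1$-skeleton of the union of the simplices that meet a far equidistant hypersurface on one side of $\tilde\Sigma_0$. It is connected and $S$-invariant, and $\rho>1$ on it. Let $U$ be the component of $\{\rho<t\}$ containing $A$, and let $V$ be the component of $P\setminus\overline U$ containing $B$. Both are $S$-invariant. The sets $\overline V$ and $P\setminus V$ are closed and connected, and they cover $P$. The complex $P$ is simply connected, hence unicoherent, so their intersection $\partial V$ is connected. It is non-empty, $S$-invariant and contained in $\partial U\subseteq\{\rho=t\}$.

\textbf{Step 4: conclusion.} Consider the graph whose vertices are the cells meeting $\partial V$, two of them being adjacent when they intersect. It is connected, and $S$ acts on it with at most $m$ orbits of vertices. So $S$ is generated by the elements that move a given vertex at most $2m$. Two of these generators, $b_1$ and $b_2$, do not commute. Thus there is $x\in\partial V$ that is joined to each $b_ix$ by a chain of at most $2m+1\le C\lambda$ cells. Consequently
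$$d(\psi(x),b_i\psi(x))\le C\qquad\text{and}\qquad d_{\tilde M}(x,b_ix)\le C\lambda,$$
where $d_{\tilde M}$ is the original hyperbolic distance. The projection $\bar x$ of $x$ to $\tilde\Sigma_0$ satisfies the second inequality too. After translating $x$ and conjugating $b_1,b_2$ by an element of $S$, the point $\bar x$ lies in a fixed compact set. By the \v{S}varc--Milnor lemma $b_1$ and $b_2$ then have word length at most $C\lambda$. If $L$ exceeds these constants we get $\psi(x)\in E$, which contradicts $\rho(x)=t>0$.
\end{proof}

\section{Lower bounds for the entropy and the pinching}\label{sec:lower}

Fix a Gromov-Thurston pair of dimension $n\ge4$. In this section and in the next one, constants depend only on $Y$ and $N$. Let $\Sigma_0$ be a component of $\Sigma$, let $N_0$ be the component of $N$ that contains it, and let $M$ be the double of $N_0$. This is a closed hyperbolic manifold of dimension $n-1\ge3$, so Section \ref{sec:lattices} applies to $(M,\Sigma_0)$. Put $q=\lfloor k/2\rfloor$.

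\begin{lemma}\label{lemma:amalgam}
The group $\Gamma_k$ contains the amalgam $H_1*_S\cdots*_SH_q$ of $q$ copies of $H$, with $S$ the stabilizer of a lift of $\Sigma_0$.
\end{lemma}
\begin{proof}
The preimage of $N_0$ in $X_k$ consists of $k$ sheets with a common boundary. Glue $q$ copies of $M$ along $\Sigma_0$, and map the $i$-th copy onto the sheets $2i-1$ and $2i$. In the singular metric two distinct sheets make an angle of at least $2\pi$, so any union of sheets is locally convex. The map is therefore a locally isometric embedding, and it is injective on fundamental groups by \cite[Proposition II.4.14]{BridsonHaefliger}. Van Kampen's theorem concludes the proof.
\end{proof}

\begin{lemma}\label{lemma:counting}
Let $H_1*_S\cdots*_SH_q$ act on a metric space with critical exponent at most $h$. Let $K$ be a union of non-empty sets $K_1,\dots,K_J$ of diameter at most $D$. Suppose that for every $i$ there is $g_i\in H_i\setminus S$ with $d(K,g_iK)\le5$. Then $q\le2Je^{h(D+6)}$.
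\end{lemma}
\begin{proof}
We may assume $q\ge2J$. Form a graph with vertices $1,\dots,J$, allowing loops and multiple edges: for each $i$ draw one edge, labelled $i$, from some $u$ to some $v$ with $d(K_u,g_iK_v)\le5$. Delete, one after the other, the vertices incident to fewer than $q/J$ of the remaining edges. Fewer than $q$ edges are lost, so a non-empty subgraph remains, in which each vertex is incident to at least $q/J$ edges.

Consider the paths of length $j$ in this subgraph that start at a fixed vertex and never use the same edge twice in a row. They give at least $(q/2J)^j$ sequences of labels. To a path we associate the element $g_{i_1}^{\pm1}\cdots g_{i_j}^{\pm1}$, the signs recording the orientations. By the normal form theorem for amalgams, different sequences give different elements. Along the path we see $j+1$ translates of the sets $K_u$, with consecutive ones at distance at most $5$. So the element moves a base point by at most $j(D+6)$ plus a constant independent of $j$. Letting $j\to\infty$ we obtain $h(D+6)\ge\log(q/2J)$.
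\end{proof}

\begin{proposition}\label{prop:lower}
Let $k\ge3$, and let $\Gamma_k$ act on a $\CAT$ space $Z$ with $h(Z;\Gamma_k)\le h$, where $h\ge3$.
\begin{itemize}
\item[(i)] We have $\log k\le2h(\log h+C)$.
\item[(ii)] If $Z$ is the universal cover of a Riemannian metric on $X_k$ with $-a^2\le\sec\le-1$, then $\log k\le(n-1)a(\log a+C)$.
\item[(iii)] If moreover this metric is invariant under the deck group, then $\log k\le a(\log a+C)$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:displacement}, for each $i$ there is a point $o_i$ moved at most $\lambda_0=C\log h$ by the copy of $F$ in $H_i$. Let $o$ be any point moved at most $\lambda_0$ by $F_S$, for instance $o_1$. Since $F_S$ contains two non-commuting elements, Lemma \ref{lemma:neck} gives $d(o,o_i)\le C\log h$. So $o$ is moved at most $\lambda=C\log h$ by every copy of $F$.

The set $K=K_L(o,\lambda)$ is the same for all the groups $H_i$. Proposition \ref{prop:collar} provides elements $g_i\in H_i\setminus S$ with $d(K,g_iK)\le5$. The group $S$ has at most $e^{C\lambda}$ elements of length at most $L\lambda$. Cutting the segments $[o,\sigma o]$ into pieces of length at most $1$ and using Lemma \ref{lemma:neck}, we see that
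\begin{equation}\label{eq:pieces}
K\text{ is a union of at most }h^C\text{ sets of diameter at most }D:=2\log h+C.
\end{equation}
Lemma \ref{lemma:counting} now gives (i).

For (ii) and (iii) we take $h=(n-1)a$, which is allowed by volume comparison. In a $\CAT$ space, a set of diameter at most $D$ lies in a ball of radius $D/2+2$, centred at the midpoint of an almost diametral pair. Balls of radius $r$ in $Z$ have volume at most $Ce^{hr}$, while balls of radius $1/2$ have at least the Euclidean volume. By \eqref{eq:pieces}, the set $K$ is thus a union of at most $e^{h(\log h+C)}$ sets of diameter at most $2$. Lemma \ref{lemma:counting}, applied to this finer cover, gives (ii).

For (iii), let $A\subseteq Z$ be the lift of $\Sigma_0$ with stabilizer $S$. Let $\zeta\in\hat\Gamma_k$ be the lift of the generator of the deck group that fixes $A$ pointwise. It is an isometry commuting with $S$. Its fixed set is $A$, which is therefore convex, and it rotates the normal planes of $A$ by $2\pi/k$. The projection to $A$ does not increase displacements under $S$, so we may choose $o\in A$. Each set $T_L(b_1,b_2)$ in the definition of $K$ is $\zeta$-invariant. If it has a point at distance $r$ from $A$, applying a power of $\zeta$ with rotation angle in $[\pi/2,\pi]$ shows that $\cosh^2r\le\cosh D$. So $K$ lies within distance $D/2+1$ of $A$. Hence there is a point $z$ within distance $r:=D/2+4$ of both $A$ and $g_1A$.

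By Rauch's theorem $\zeta$ and $\zeta'=g_1\zeta g_1^{-1}$ move $z$ by at most $2\pi\sinh(ar)/(ak)$. They do not generate a virtually nilpotent group. Indeed, such a subgroup of the cocompact group $\hat\Gamma_k$ would fix a point or preserve a line. Then $\zeta^2$ and $\zeta'^2$ would have a common fixed point, whereas their fixed sets $A$ and $g_1A$ are disjoint. By the Margulis lemma \cite{BGS85}, one of $\zeta,\zeta'$ moves $z$ by at least $\mu_n/a$, where $\mu_n>0$ depends only on $n$. So $k\le Ce^{ar}$, which gives (iii).
\end{proof}

\section{Asymptotically optimal metrics}\label{sec:upper}

A single family of metrics gives the upper bounds in both theorems. We write $x\asymp y$ when $x/y$ lies between two positive constants that depend only on the pair.

\subsection{Construction}
Let $\delta=\inj$ and fix $\kappa$ with $\kappa\tanh(\delta/8)>1$. Rescale the singular metric so that its regular part has curvature $-\kappa^2$, and put $r_0=\delta/(4\kappa)$. On the tube $\{r\le r_0\}$ it has the form
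\begin{equation}\label{eq:warped}
dr^2+u(r)^2g_\Sigma+v(r)^2d\theta^2,\qquad\theta\in\R/2\pi k\Z,
\end{equation}
with $u=\kappa^{-1}\cosh\kappa r$ and $v=\kappa^{-1}\sinh\kappa r$. We keep the metric outside this tube, and we deepen the tube by letting $r$ range over $[-R,r_0]$.

Let $R\ge1$, and let $a$ be larger than a suitable constant $a_0\ge2\kappa$. By the intermediate value theorem there are $r_1,r_2\in(0,r_0/2)$ with
$$\kappa\tanh\kappa r_1=\tanh(r_1+R),\qquad\kappa\coth\kappa r_2=a\coth a(r_2+R).$$
In the second equation, the difference of the two sides has derivative $\kappa^2-a^2<0$ at every solution. So $r_2$ is unique and depends continuously on $a$. Also $r_2\asymp1/a$. Define
$$u(r)=\begin{cases}c_1\cosh(r+R),&r\le r_1,\\ \kappa^{-1}\cosh\kappa r,&r\ge r_1,\end{cases}
\qquad
v(r)=\begin{cases}c_2\sinh a(r+R),&r\le r_2,\\ \kappa^{-1}\sinh\kappa r,&r\ge r_2,\end{cases}$$
where $c_1,c_2$ make $u,v$ continuous. By the choice of $r_1,r_2$ both functions are of class $C^1$, and
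\begin{equation}\label{eq:constants}
c_1\asymp e^{-R},\qquad ac_2=\frac{\cosh\kappa r_2}{\cosh a(r_2+R)}\asymp e^{-aR}.
\end{equation}
The metric \eqref{eq:warped} closes up smoothly at $r=-R$ when $kac_2=1$. Take $R=R_k-C_0$, with $C_0$ constant. For large $k$, continuity and \eqref{eq:constants} give a solution $a$ of $kac_2=1$, and
\begin{equation}\label{eq:a}
aR=\log k+O(1).
\end{equation}
Since $e^{R_k}=\log k/\log\log k$, we have $a\ge e^{R_k}/2$ for large $k$. By \eqref{eq:constants} we can therefore fix $C_0$ so that
\begin{equation}\label{eq:c1}
2n/a\le c_1\le1\qquad\text{for all large }k.
\end{equation}
We obtain a metric $g_k$ on $X_k$ which is $C^1$, piecewise smooth and invariant under the deck group.

\begin{lemma}\label{lemma:curvature}
The metric $g_k$ is a uniform limit of smooth invariant metrics whose curvature lies in $[-a^2-o(1),-1]$.
\end{lemma}
\begin{proof}
The curvature operator of \eqref{eq:warped} is diagonal in the obvious basis, and its eigenvalues are the negatives of
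$$\frac{u''}u,\qquad\frac{v''}v,\qquad\frac{u'v'}{uv},\qquad\frac{1+u'^2}{u^2}.$$
The first two take values in $\{1,\kappa^2,a^2\}$. Put $t=r+R$. Since $u'=v=0$ at $t=0$, Sturm comparison gives $\tanh t\le u'/u\le a\tanh at$ and $\coth t\le v'/v\le a\coth at$. So the third expression lies in $[1,a^2]$. The fourth equals $\kappa^2$ for $r\ge r_1$ and $(c_1^{-2}+\sinh^2t)/\cosh^2t$ for $r\le r_1$, so it lies in $[1,a^2]$ by \eqref{eq:c1}.

Now mollify $u$ near $r_1$ and $v$ near $r_2$. The change is small in $C^1$, and up to a small error the new second derivatives lie between the two one-sided values. Rescaling by a factor close to $1$ completes the proof.
\end{proof}

\subsection{The entropy of the metrics}
Let $Z$ be the universal cover of $(X_k,g_k)$. It is $\CAT$ by Lemma \ref{lemma:curvature}. The components of the preimage of $\{r\le r_0\}$ will be called \emph{tubes}. They have convex boundary, hence are convex, and they are at mutual distance at least $2r_0$. The boundary of a tube is $\HH^{n-2}\times\R/2\pi k\Z$. A \emph{crossing of type $(i,j)$} is a path in a tube, with endpoints on the boundary, whose endpoints are at a distance in $[i,i+1]$ in the first factor and in $[j,j+1]$ in the second. Here $i,j\ge0$ are integers and $j\le\pi k$. Put $\eps=r_0/(4n)$.

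\begin{lemma}\label{lemma:crossing}
The length $\ell$ of a crossing of type $(i,j)$ satisfies
\begin{itemize}
\item[(i)] $j+1\le Ca\,e^{(a/2+1)\ell}$;
\item[(ii)] $\ell\ge2R-C+c_1i$, provided that $i\ge\eps a$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r_*$ be the minimum of $r$ on the path, and let $b=\max\{0,-r_*\}$. Then $\ell\ge2b$. If $b\le R-1/a$, then \eqref{eq:constants} gives $v\ge e^{-ab}/(Ca)$ along the path, so $j\le Ca\ell e^{ab}$. If $b>R-1/a$, then $j\le\pi k\le Ce^{ab}$ by \eqref{eq:a}. In both cases (i) follows.

For (ii) put $t=r+R$, $t_*=r_*+R$ and $c=c_1\cosh t_*$. By Sturm comparison $u\ge c_1\cosh t$, so $c/u\le\min\{1,2e^{t_*-t}\}$ along the path. If $x$ is the coordinate in $\HH^{n-2}$, the speed of the path is at least
$$\sqrt{\dot r^2+u^2|\dot x|^2}\ge(1-c^2/u^2)|\dot r|+c|\dot x|.$$
The path covers the interval $[r_*,r_0]$ at least twice, and the integral of $c^2/u^2$ over this interval is at most $2$. Therefore
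$$\ell\ge2(R-t_*-2)+c_1i\cosh t_*\ge2R-4+c_1i+\big(\eps t_*^2/2-2t_*\big),$$
where we used $c_1i\ge\eps$. The last bracket is at least $-2/\eps$.
\end{proof}

\begin{proposition}\label{prop:upper}
For all large $k$ we have $h(Z;\Gamma_k)\le\log k/(2R_k-C)$.
\end{proposition}
\begin{proof}
Let $Z_0$ be the complement of the interiors of the tubes. It is a regular covering, with group $\hat\Gamma_k$, of a compact Riemannian manifold with boundary $Y_0$ that does not depend on $k$. Choose $o\in Z_0$ at distance at least $r_0$ from all the tubes. Choose a fundamental set $\Omega\ni o$ for the action on $Z_0$ whose points are joined to $o$ by paths in $Z_0$ of length at most $\operatorname{diam}Y_0$.

A \emph{step} is a path in $Z_0$ of length in $[r_0,2r_0]$, possibly followed by a crossing. For $g\in\hat\Gamma_k$ let $\ell(g)\in[r_0,\infty]$ be the infimum of the lengths of the steps from $\Omega$ to $g\Omega$. The tubes are convex and $2r_0$-separated, so every geodesic $[o,go]$ of length at least $r_0$ is a concatenation of steps. Hence $g=g_1\cdots g_m$ with $d(o,go)\ge\sum\ell(g_i)$. It follows that $\sum_ge^{-s\,d(o,go)}$ converges, and so $h(Z;\Gamma_k)\le s$, as soon as
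$$\Theta(s):=\sum_{g\in\hat\Gamma_k}e^{-s\ell(g)}<1.$$

The steps from $\Omega$ without a crossing reach at most $C$ translates of $\Omega$. Here $C$ does not depend on $k$, because the count can be bounded in the universal cover of $Y_0$. For the same reason, the points where steps from $\Omega$ enter a tube lie in at most $C$ unit balls of the tube boundaries, and each unit ball of a tube boundary meets at most $C$ translates of $\Omega$. So the steps with a crossing of type $(i,j)$ reach at most $Ce^{(n-3)i}$ translates. If $\ell_{ij}$ denotes the infimum of the lengths of such crossings, we get
$$\Theta(s)\le Ce^{-sr_0}\Big(1+\sum_{i\ge0}\ \sum_{0\le j\le\pi k}e^{(n-3)i-s\ell_{ij}}\Big).$$
Take $s=\log k/(2R-C_1)$, where $C_1\ge1$ is at least the constant in Lemma \ref{lemma:crossing}(ii). By \eqref{eq:a} we have $s\ge a/2+1$ and $\log k\le a^2$ for large $k$. By Lemma \ref{lemma:crossing}(i), the terms with $i<\eps a$ add up to at most $Ca\,e^{n\eps a}\log k\le Ca^3e^{ar_0/4}$. By \eqref{eq:c1} we have $sc_1\ge n$. So, by Lemma \ref{lemma:crossing}(ii), the other terms add up to at most
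$$Ck\,e^{-s(2R-C_1)}\sum_{i\ge0}e^{-3i}\le C.$$
Thus $\Theta(s)\le Ca^3e^{-ar_0/4}$, which is less than $1$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:entropy} and \ref{theo:pinching}]
The critical exponent is continuous under uniform convergence of Riemannian metrics. So the upper bounds follow from Lemma \ref{lemma:curvature}, \eqref{eq:a} and Proposition \ref{prop:upper}.

For the lower bounds, suppose that $x\ge1$ satisfies $\log k\le x(\log x+C)$ and that $k$ is large. Then $x\ge\log k/(R_k+C+1)$. This is immediate if $x\le2e^{R_k}$, and otherwise $x>2\log k/\log\log k\ge\log k/R_k$. We apply this to the three parts of Proposition \ref{prop:lower}, with $x=2h$, $x=(n-1)a$ and $x=a$ respectively. The restriction $h\ge3$ is harmless, since part (i) excludes $h=3$ for large $k$.
\end{proof}

\section{Conformal dimension of a branched covering}\label{sec:confdim}

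We return to the singular metric. Let $Z$ be its universal cover, let $\mathcal A$ be the set of lifts of $\Sigma$, and let $\delta\le\inj$. The entropy of $Z$ is large because a geodesic can reach any of the $k$ sheets by passing through a lift. A path that avoids the lifts has to pay for winding around them, so the corresponding distance has growth bounded independently of $k$. We use this distance to construct functions for Proposition \ref{prop:BK}. One lift is exempted, in order to separate the points of its own boundary.

Fix $A_0\in\mathcal A$ and $o\in A_0$, and put $\eps=\min\{1,\delta/100\}$. Let $r(x)$ be the distance from $x$ to the union of the lifts different from $A_0$. We call $x$ \emph{thick} if $r(x)\ge\delta/4$. Let $d'$ be the length metric of the connected set $\{r\ge\eps\}$, and write $|x|=d'(o,x)\ge d(o,x)$.

\subsection{Growth}

\begin{lemma}\label{lemma:beta}
There is $\beta=\beta(n,\delta)$, with $\beta=n-1+O(\log\delta/\delta)$ as $\delta\to\infty$, such that for all $t\ge0$ the set $\{|x|\le t\}$ is covered by $C_ke^{\beta t}$ unit balls of $Z$. Here $C_k$ may depend on $k$ but not on $t$.
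\end{lemma}
\begin{proof}
Let $Z_\eps$ be the set of points at distance at least $\eps$ from all the lifts, including $A_0$. Put $\tau=\delta/10$, and let $\mathrm v(t)$ be the volume of a ball of radius $t$ in $\HH^n$. For $x\in Z_\eps$, let $D(x)$ be the set of endpoints of paths in $Z_\eps$ of length at most $\tau$ that start in $\bar B(x,\eps/2)$. Every point of the $\eps/4$-neighbourhood $D^+$ of $D(x)$ is joined to $x$ by a path of length at most $\tau+\eps$ that stays at distance at least $\eps/2$ from the lifts.

If $B(x,\tau+\eps)$ meets no lift, it is a hyperbolic ball. Otherwise it lies in the $\delta/2$-neighbourhood of a single lift, where the metric is \eqref{eq:tube}. Along the paths above, $\theta$ changes by at most $2(\tau+\eps)/\eps$. So the reduction of $\theta$ modulo $2\pi$ maps $D^+$ locally isometrically into a hyperbolic ball of radius $\tau+\eps$, with multiplicity at most $2+\tau/\eps$. In both cases a maximal $\eps/2$-separated subset of $D(x)$ has at most
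$$V:=(2+\tau/\eps)\,\mathrm v(\tau+\eps)/\mathrm v(\eps/4)$$
points. By iteration, the endpoints of paths in $Z_\eps$ of length at most $t$ that start in $\bar B(x,\eps/2)$ are covered by $V^{1+t/\tau}$ closed balls of radius $\eps/2$. The number $\beta=\max\{n-1,\tau^{-1}\log V\}$ has the required asymptotic behaviour.

Now cut a path from $o$ in $\{r\ge\eps\}$, of length at most $t$, at its last point in the closed $\eps$-neighbourhood of $A_0$. Suppose that this happens at a time in $[i,i+1]$. The part of this neighbourhood inside $\bar B(o,i+1)$ is covered by $C_ke^{(n-3)i}$ sets of diameter at most $\eps/2$. The rest of the path, if non-trivial, lies in $Z_\eps$ and has length at most $t-i$. Summing $C_ke^{(n-3)i}\,Ve^{\beta(t-i)}$ over $i$ gives the claim.
\end{proof}

\subsection{Thick points of geodesic polygons}
We say that \emph{property $\mathrm P(l,\Lambda)$} holds if, for all $p_0,\dots,p_l\in Z$ and every thick point $x\in[p_0,p_l]$, there is a thick point $x'\in[p_0,p_1]\cup\dots\cup[p_{l-1},p_l]$ with $d'(x,x')\le\Lambda$. Since points may be repeated, it implies the same property for smaller $l$.

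\begin{lemma}\label{lemma:triangle}
Property $\mathrm P(2,\Lambda_1)$ holds for some $\Lambda_1$ that depends only on $\delta$.
\end{lemma}
\begin{proof}
Call a point \emph{very thick} if $r\ge\delta/4+\eps$. A thick point of a segment can be moved along the segment, through thick points and by at most $\Lambda_0=\Lambda_0(\delta)$, to an endpoint or to a very thick point. Indeed, suppose that it is within $\delta/4+\eps$ of a lift $A\neq A_0$. Move in a direction in which the convex function $d(\cdot,A)$ does not decrease. This function equals $r$ as long as it is at most $\delta/4+\eps$. By Lemma \ref{lemma:convergence} and the convexity of $A$, it stays in $[\delta/4,\delta/4+\eps]$ only for a time bounded in terms of $\delta$.

Let $\gamma=[p_0,p_1]\cup[p_1,p_2]$. We sweep the triangle by segments $[p_0,q_j]$ with $q_j\in[p_1,p_2]$, starting from $q_0=p_2$ and the given point $x$. Given a thick point of $[p_0,q_j]$, move it as above. If it reaches an endpoint, we have found a thick point of $\gamma$. Otherwise it reaches a very thick point $x_j$. If $d(x_j,\gamma)\le\eps$, we pass to a nearest point of $\gamma$, which is thick. In the remaining case, continuity gives $q_{j+1}\in[q_j,p_1]$ with $d(x_j,[p_0,q_{j+1}])=\eps$. We pass to the nearest point of $[p_0,q_{j+1}]$, which is thick, and repeat.

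The point $x_j$ is at distance at least $\eps$ from the other two sides of the triangle $p_0q_jq_{j+1}$. So the comparison triangle in $\HH^2$ contains a half-disc of radius $\eps$ and has area at least $\pi\eps^2/2$. On the other hand, two consecutive comparison triangles have angles at $q_j$ whose sum is at least $\pi$. By Gauss--Bonnet, the first $J$ of them have total area at most $J\pi-(J-1)\pi=\pi$. So there are at most $2/\eps^2$ repetitions, and $\Lambda_1=(1+2/\eps^2)(\Lambda_0+\eps)$ works.
\end{proof}

When $\delta$ is large there is an estimate with the optimal exponent.

\begin{lemma}\label{lemma:polygon}
If $\delta\ge80$ and $s=\delta/8$, then $\mathrm P(l,s)$ holds for every $l\le e^s/6$.
\end{lemma}
\begin{proof}
We may assume $x\neq p_0,p_l$. Let $A$ be a lift nearest to $x$ among those different from $A_0$, and let $z$ be the projection of $x$ to $A$. The lifts other than $A$ and $A_0$ are at distance at least $\delta/2$ from $x$, and $\bar B(x,s)\subseteq\{r\ge\eps\}$. So it is enough to find $x'\in\bar B(x,s)$ on the broken path with $d(x',A)\ge\delta/4$.

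Reversing the order of the points if necessary, we may assume that $d(\cdot,A)$ does not decrease from $x$ to $p_0$. Then $\angle_x(p_0,z)\ge\pi/2$ by the first variation formula. If $d(x,p_0)\le s$ we take $x'=p_0$, so assume that $d(x,p_0)>s$.

By comparison with $\HH^2$, a segment that avoids $B(x,t)$ subtends an angle of at most $4e^{-t}$ at $x$. Since $\angle_x(p_0,p_l)=\pi$ and $4le^{-s}<\pi/4$, the broken path meets $\bar B(x,s)$. Its first point $x'$ in this ball has $d(x,x')=s$ and $\angle_x(p_0,x')<\pi/4$. Hence $\angle_x(x',z)>\pi/4$.

Suppose that $d(x',A)<\delta/4$, and let $z'$ be the projection of $x'$ to $A$. The point of $[x',z']$ at distance $t$ from $x'$ is at distance at least $s-t$ from $x$. Comparing distances to $A$, it is also at distance at least $t$ from $x$. So $[x',z']$ avoids $B(x,s/2)$, and so does $[z',z]\subseteq A$. This gives $\angle_x(x',z)\le8e^{-s/2}<\pi/4$, a contradiction.
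\end{proof}

\subsection{Separating functions}
We can now prove the last result of the introduction.

\begin{TC}
For $n\ge4$ and $\delta>0$ there is $Q(n,\delta)<\infty$ such that $\Cdim(X_k)\le Q(n,\delta)$ for every $k\ge2$ and every Gromov-Thurston pair of dimension $n$ with $\inj\ge\delta$. Moreover $Q(n,\delta)=n-1+O(\log\delta/\delta)$ as $\delta\to\infty$.
\end{TC}
\begin{proof}
Put $(m,\Lambda)=(2,2\Lambda_1)$ if $\delta<80$, and $(m,\Lambda)=(\lfloor e^{\delta/8}/12\rfloor,\delta/8)$ otherwise. Then $m\ge2$, and $\mathrm P(2m,\Lambda)$ holds, by two applications of Lemma \ref{lemma:triangle} or by Lemma \ref{lemma:polygon}. Let $\alpha=\log m/\Lambda$, so that $\alpha=1-O(1/\delta)$ as $\delta\to\infty$. We show that $Q=\max\{1,\beta/\alpha\}$ works. Define
$$\varrho(y,y'):=\sup\{e^{-\alpha|x|}: x\in[y,y']\text{ is thick}\},$$
with $\sup\emptyset=0$. Property $\mathrm P(2m,\Lambda)$ gives
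\begin{equation}\label{eq:max}
\varrho(p_0,p_l)\le m\max_i\varrho(p_{i-1},p_i)\qquad\text{whenever }1\le l\le2m.
\end{equation}

\textbf{Claim.} For every $l\ge1$ we have $\varrho(p_0,p_l)\le m\sigma$, where $\sigma:=\sum_{i=1}^l\varrho(p_{i-1},p_i)$.

We argue by induction on $l$, the case $l=1$ being clear. If $\sigma=0$, split off the first link and use \eqref{eq:max}. If $\sigma>0$, take the longest initial subchain with sum at most $\sigma/m$, possibly empty, then one single link, and repeat. Each complete round uses more than $\sigma/m$ of the sum. So the chain is divided into at most $m$ subchains of sum at most $\sigma/m$ and at most $m-1$ single links. The subchains have fewer than $l$ links. By induction, the endpoints of every non-empty piece satisfy $\varrho\le\sigma$, and \eqref{eq:max} proves the claim.

Let $\xi\neq\eta$ be points of $\partial Z$. If the line joining them lies in the open $\delta/4$-neighbourhood of a lift, we choose this lift as $A_0$. Otherwise we choose $A_0$ arbitrarily. These neighbourhoods are disjoint and the line is connected, so in both cases the line contains a thick point $x$. Take $y$ on the ray from $x$ to $\xi$, so far that
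$$e^{-\alpha\,d(o,[y,\xi))}<e^{-\alpha|x|}/m.$$
Let $f(z)$ be the infimum of $\sum\varrho(p_{i-1},p_i)$ over all chains from $y$ to $z$ with at least one link. By the definition and the claim,
$$\varrho(y,z)/m\le f(z)\le\varrho(y,z),\qquad|f(z)-f(z')|\le\varrho(z,z')\le e^{-\alpha\,d(o,[z,z'])}.$$
The second estimate shows that $f$ extends continuously to $Z\cup\partial Z$. The first, with $z$ tending to $\xi$ and to $\eta$ along the line, shows that $f(\xi)<f(\eta)$.

Finally restrict $f$ to the orbit $\Gamma_ko$, and realize the edges of a Cayley graph by geodesic segments. A unit ball meets a bounded number of them, with a bound that may depend on $k$. By Lemma \ref{lemma:beta}, at most $C_k'e^{\beta t}$ edges $[z,z']$ have $\varrho(z,z')>e^{-\alpha t}$. So the sum of $|f(z)-f(z')|^p$ over the edges is finite for every $p>\beta/\alpha$. Hence $A_p(\partial\Gamma_k)$ separates points for every $p>Q$. The group $\Gamma_k$ is one-ended, as $X_k$ is a closed aspherical manifold of dimension at least $2$, and Proposition \ref{prop:BK} concludes the proof.
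\end{proof}

\begin{remark}
This section uses only the local model \eqref{eq:tube} in the universal cover, and not the hypersurface $N$. So Theorem \ref{theo:confdim} holds for every cyclic covering of a closed hyperbolic manifold branched along a closed, embedded, totally geodesic submanifold of codimension two.
\end{remark}

\begin{thebibliography}{BCG11}

\bibitem[BGS85]{BGS85} W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Progress in Mathematics 61, Birkh\"auser, 1985.

\bibitem[Bel12]{Belegradek12} I.~Belegradek, \emph{Rigidity and relative hyperbolicity of real hyperbolic hyperplane complements}, Pure Appl. Math. Q. 8 (2012), 15--51.

\bibitem[BCG11]{BCG11} G.~Besson, G.~Courtois and S.~Gallot, \emph{Uniform growth of groups acting on Cartan--Hadamard spaces}, J. Eur. Math. Soc. 13 (2011), 1343--1371.

\bibitem[Bes88]{Bestvina88} M.~Bestvina, \emph{Degenerations of the hyperbolic space}, Duke Math. J. 56 (1988), 143--161.

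\bibitem[BF95]{BestvinaFeighn95} M.~Bestvina and M.~Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995), 287--321.

\bibitem[BF06]{BonkFoertsch06} M.~Bonk and T.~Foertsch, \emph{Asymptotic upper curvature bounds in coarse geometry}, Math. Z. 253 (2006), 753--785.

\bibitem[Bou95]{Bourdon95} M.~Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un $\CAT$-espace}, Enseign. Math. 41 (1995), 63--102.

\bibitem[BK15]{BourdonKleiner15} M.~Bourdon and B.~Kleiner, \emph{Some applications of $\ell_p$-cohomology to boundaries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 9 (2015), 435--478.

\bibitem[BH99]{BridsonHaefliger} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CIM26]{CIM26} N.~Cavallucci and M.~Incerti-Medici, \emph{The entropy of Gromov-Thurston manifolds and branched coverings}, arXiv:2608.24220, 2026.

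\bibitem[Coo99]{Cooper99} D.~Cooper, \emph{The volume of a closed hyperbolic 3-manifold is bounded by $\pi$ times the length of any presentation of its fundamental group}, Proc. Amer. Math. Soc. 127 (1999), 941--942.

\bibitem[Fri37]{Frink37} A.~H. Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. 43 (1937), 133--142.

\bibitem[Fuj88]{Fujiwara88} K.~Fujiwara, \emph{A construction of negatively curved manifolds}, Proc. Japan Acad. Ser. A 64 (1988), 352--355.

\bibitem[Ger12]{Gerasimov12} V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. 22 (2012), 1361--1399.

\bibitem[GT87]{GromovThurston87} M.~Gromov and W.~Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. 89 (1987), 1--12.

\bibitem[Ham26]{Hamenstadt26} U.~Hamenst\"adt, \emph{The geometry of branched coverings of hyperbolic manifolds}, arXiv:2605.01027, 2026.

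\bibitem[Ma26]{Ma26} J.~Ma, \emph{One boundary, infinitely geometries}, arXiv:2610.15406, 2026.

\bibitem[Man79]{Manning79} A.~Manning, \emph{Topological entropy for geodesic flows}, Ann. of Math. 110 (1979), 567--573.

\bibitem[Pan89]{Pansu89} P.~Pansu, \emph{Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative}, Ann. Acad. Sci. Fenn. Ser. A I Math. 14 (1989), 177--212.

\bibitem[Pau88]{Paulin88} F.~Paulin, \emph{Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels}, Invent. Math. 94 (1988), 53--80.

\bibitem[Res68]{Reshetnyak68} Yu.~G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968), 683--689.

\bibitem[SV26]{SistoViaggi26} A.~Sisto and G.~Viaggi, \emph{Distinguishing Gromov-Thurston manifolds using algebraic Dehn fillings}, arXiv:2606.27074, 2026.

\bibitem[Sto19]{Stocker19} A.~Stocker, \emph{G\'eom\'etrie de certains espaces de courbure n\'egative}, PhD thesis, Aix-Marseille Universit\'e, 2019.

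\bibitem[Thu86]{Thurston86} W.~P. Thurston, \emph{Hyperbolic structures on 3-manifolds I: Deformation of acylindrical manifolds}, Ann. of Math. 124 (1986), 203--246.

\end{thebibliography}

\end{document}
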